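\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Spatial E$_0$-semigroups with prescribed gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all locally compact gauge groups of spatial E$_0$-semigroups,
together with their actions on the units. Given a continuous action of a second
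countable locally compact group $H$ by motions of a separable Hilbert space
$\fK$, we construct an E$_0$-semigroup of type II and index $\dim\fK$ whose
gauge group modulo the scalar cocycles is $H$, acting on the units in the given
way. In particular, for every index there is an example with no local unitary
cocycles other than the scalar ones. Its action on the units is rigid, a
possibility left open by Markiewicz and Powers.

It follows that in finite index every closed group of motions is the group
induced by some gauge group. We prove that this is false in infinite index.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\alpha$ be an E$_0$-semigroup of $\B(\fH)$, that is, a $\sigma$-weakly
continuous semigroup of unital normal $*$-endomorphisms of the bounded operators
on a separable Hilbert space. Its gauge group consists of the strongly
continuous families of unitaries $C(t)\in\alpha_t(\B(\fH))'$ which satisfy
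$C(s+t)=C(s)\alpha_s(C(t))$. This group of local unitary cocycles is an
invariant of cocycle conjugacy. It always contains the scalar cocycles
$C(t)=e^{i\lambda t}I$, which form a central copy of $\R$. Our general reference
is Arveson's book \cite{A3}.

Suppose $\alpha$ is spatial, so that it is intertwined by some semigroup of
isometries, called a normalized unit. Up to scalar factors, the normalized units
are the points of a complex Hilbert space $\fK$, whose dimension is the index of
$\alpha$. A local unitary cocycle permutes them by a motion $z\mapsto Uz+b$,
with $U$ unitary and $b\in\fK$. The gauge group therefore induces a subgroup of
the group $\Mot(\fK)$ of all motions. For semigroups of type I, Arveson
\cite{A1} showed that every motion is induced and that the motion determines the
cocycle up to a scalar one.

Both statements fail in type II. Markiewicz and Powers \cite{MP} constructed
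semigroups of type II$_1$ for which no nontrivial rotation is induced, so the
action on the units is not $2$-fold transitive. Tsirelson \cite{T08} constructed
one for which the action is not even transitive, although all translations in
one real direction are induced. At the end of \cite{MP} the authors raise the
possibility of a \emph{rigid} action, in which only the identity motion is
induced. We know of no earlier example of this in positive index. In index zero,
gauge groups were computed for certain families by Alevras, Powers and Price
\cite{APP} and by Jankowski and Markiewicz \cite{JM}. Hirshberg and Markiewicz
\cite{HM} remarked that all the gauge groups known to be locally compact were
Lie groups.

In this paper we solve the inverse problem for locally compact gauge groups.
Theorem~\ref{thm:main} states the following. \emph{Let $\fK$ be a separable
Hilbert space, $H$ a second countable locally compact group, and
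$\varphi:H\to\Mot(\fK)$ a continuous homomorphism. Then there is an
E$_0$-semigroup of type II and index $\dim\fK$ whose gauge group modulo the
scalar cocycles is isomorphic to $H$ as a topological group, and acts on the
units through $\varphi$.} The homomorphism need not be injective or have closed
range, and the index may be zero or infinite. Taking $H$ trivial we obtain, for
every index, a semigroup whose whole gauge group is $\R$. Taking for $\varphi$
an inclusion, we find that every closed subgroup of $\Mot(\C^k)$ is the induced
group of a semigroup of type II$_k$.

One might expect the last statement to hold in infinite index as well. It does
not. We show in Theorem~\ref{thm:obstruction} that if the index is infinite and
all real orthogonal rotations about a unit are induced, then so are all unitary
rotations about it. In particular, local compactness cannot be dropped from the
main theorem.

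We work with product systems. The basic step enlarges a product system by
inserting finitely many marked points into the time interval, each followed by
an infinite tensor product of shorter and shorter pieces of the old system. An
old automorphism can survive only if it respects these tensor products. The step
creates new automorphisms, so we repeat it infinitely often, each stage removing
the unwanted symmetries of the previous one. The idea that the reference vector
of an infinite tensor product can obstruct the extension of an automorphism is
present in the examples of \cite{MP} and in the toy models of \cite{T08}. The
projections attached to subintervals, which we use throughout, come from the
random set approach of Tsirelson \cite{T03} and Liebscher \cite{Li}. Our layers
of accumulating points are related to the hierarchies of random sets in
\cite{Li} and to the cluster construction of Bhat, Lindsay and Mukherjee
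\cite{BLM}. The argument in infinite index is inspired by Olshanski's method
\cite{Ol} of passing from an infinite-dimensional classical group to a semigroup
of contractions.

Section~\ref{sec:background} fixes notation and lists the results we quote.
Section~\ref{sec:marked} describes the basic step. In Section~\ref{sec:gauge} we
iterate it and compute the gauge group. Section~\ref{sec:infinite} contains the
obstruction in infinite index, and the last section collects the consequences.

\section{Background, Notation and Definitions}\label{sec:background}

Inner products $(f,g)$ are linear in the second variable.

\begin{definition}
A \emph{product system} $E$ is a measurable field $(E_t)_{t>0}$ of separable
infinite-dimensional Hilbert spaces with an associative Borel family of
unitaries $E_s\otimes E_t\to E_{s+t}$, which we treat as identifications. A
\emph{subsystem} is a measurable field of closed subspaces $F_t\subset E_t$,
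possibly one-dimensional, with $F_s\otimes F_t=F_{s+t}$. A \emph{unit} is a
nonzero Borel section with $u_{s+t}=u_s\otimes u_t$. It is \emph{normalized} if
$\|u_t\|=1$ for all $t$. An \emph{automorphism} is a Borel family of unitaries
$\theta_t\in\B(E_t)$ with $\theta_{s+t}=\theta_s\otimes\theta_t$. It is
\emph{trivial} if $\theta_t=e^{i\lambda t}I$ for some $\lambda\in\R$.
\end{definition}

We omit the subscript of $\theta_t$ when the fibre is clear. For a separable
Hilbert space $\fK$, let $\Gamma(\fK)$ be the system of symmetric Fock spaces
over $L^2(0,t)\otimes\fK$. It is one-dimensional when $\fK=0$. For $z\in\fK$ let
$u^z_t$ be the normalized exponential vector of the constant function $z$, so
that
\begin{equation}\label{eq:cov}
(u^z_t,u^w_t)=\exp\bigl(t\bigl[(z,w)-\tfrac12\|z\|^2-\tfrac12\|w\|^2\bigr]\bigr).
\end{equation}
The following results are due to Arveson (see \cite{A3}, in particular Sections
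2.8 and 3.8 and Chapter 4).

\begin{theorem}\label{thm:arveson}
\begin{enumerate}
\item Every product system $E$ is isomorphic to the system of intertwining
spaces $\{T:\alpha_t(A)T=TA\text{ for all }A\in\B(\fH)\}$ of an E$_0$-semigroup
$\alpha$. The normalized units of $E$ are the strongly continuous semigroups of
isometries intertwining $\alpha$. The formula $\theta_t(T)=C(t)T$ identifies the
gauge group of $\alpha$ with $\Aut(E)$.
\item If $E$ has a unit, the subsystem $G$ generated by all units is isomorphic
to some $\Gamma(\fK)$. The normalized units are then the sections
$e^{i\lambda t}u^z_t$.
\item The automorphisms of $\Gamma(\fK)$ are the maps $\theta^{\lambda,b,U}$,
with $\lambda\in\R$, $b\in\fK$ and $U$ unitary on $\fK$, given by
\begin{equation}\label{eq:typeI}
\theta^{\lambda,b,U}_tu^z_t=\exp\bigl(it[\lambda-\im(b,Uz)]\bigr)\,u_t^{Uz+b}.
\end{equation}
\end{enumerate}
\end{theorem}

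A system with a unit is called spatial. We call $G$ its \emph{classical part}
and always fix an identification $G=\Gamma(\fK)$, writing $u=u^0$. The index is
$\dim\fK$, and $E$ is of type II if $G\neq E$. Every automorphism of $E$ leaves
$G$ invariant and restricts to some $\theta^{\lambda,b,U}$. We say that it
\emph{induces} the motion $z\mapsto Uz+b$. From \eqref{eq:typeI} we have
\begin{equation}\label{eq:law}
\theta^{\lambda,b,U}\theta^{\lambda',b',U'}
=\theta^{\lambda+\lambda'-\im(b,Ub'),\;b+Ub',\;UU'}.
\end{equation}

Unitary groups carry the strong topology, and $\Mot(\fK)$ carries the product
topology. The gauge group is Polish for uniform convergence of cocycles on
compact sets \cite{HM}. Each map $\theta\mapsto\theta_t$ is continuous, and
those with $t$ rational separate points, so they generate the Borel structure of
$\Aut(E)$. We use two standard facts: a Borel homomorphism between Polish groups
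is continuous, and a continuous surjective one is open \cite[Section 2.3]{Gao}.
In particular $\lambda$, $b$ and $U$ depend continuously on $\theta\in\Aut(E)$.

Throughout, $H$ is a second countable locally compact group with identity $e$
and left Haar measure $dh$.

\begin{definition}
Suppose $\omega:H\times H\to\R$ is continuous. An \emph{$\omega$-action} of $H$
on a product system $F$ is a family $\sigma^h\in\Aut(F)$ such that
$(h,t)\mapsto\sigma^h_t$ is Borel, $\sigma^e$ is the identity, and
\[
\sigma^k_t\sigma^h_t=e^{it\omega(k,h)}\sigma^{kh}_t .
\]
\end{definition}

In this situation $\omega$ is a normalized $2$-cocycle. We write
$\R\times_\omega H$ for the locally compact group $\R\times H$ with product
$(\lambda,k)(\mu,h)=(\lambda+\mu+\omega(k,h),kh)$. The map
$(\lambda,h)\mapsto(e^{i\lambda t}\sigma^h_t)_{t>0}$ is a Borel, hence
continuous, homomorphism from this group to $\Aut(F)$.

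Suppose $F$ is a subsystem of $E$ and $J=[a,b]\subset[0,t]$. We denote by
$P^F_J$ or $P^F_{a,b}$ the projection of $E_t$ onto
$E_a\otimes F_{b-a}\otimes E_{t-b}$. For the subsystem spanned by a unit $v$ we
write $P^v_J$. Since $P^F_{a,b}P^F_{b,c}=P^F_{a,c}$, these projections commute
with one another and decrease as the interval grows. They also commute with
every automorphism which leaves $F$ invariant. The next lemma is known (compare
\cite{Li}), and we include a short proof.

\begin{lemma}\label{lem:cont}
Suppose $E$ is spatial and $\eta\in E_t$. Then $\|(I-P^u_J)\eta\|$ and
$\|(I-P^G_J)\eta\|$ tend to zero, uniformly in $J\subset[0,t]$, as the length of
$J$ tends to zero.
\end{lemma}

\begin{proof}
Realize $E$ by an E$_0$-semigroup $\alpha$ and fix a unit vector $\zeta\in\fH$.
The map $\eta\mapsto\eta\zeta$ is isometric and carries $P^u_{a,a+r}\eta$ to
$\alpha_a(u_ru_r^*)\eta\zeta$. As $r\downarrow0$ the projections $u_ru_r^*$
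increase to $I$. Hence the continuous functions
$a\mapsto(\eta\zeta,\alpha_a(I-u_ru_r^*)\eta\zeta)$ decrease to zero on $[0,t]$.
By Dini's theorem they do so uniformly. Finally, $P^G_J\geq P^u_J$.
\end{proof}

\section{Product Systems with Marked Points}\label{sec:marked}

In this section $F$ is a spatial product system with an $\omega$-action $\sigma$
of $H$.

\begin{definition}
A \emph{module} over $F$ is a measurable field $(X_t)_{t>0}$ of nonzero
separable Hilbert spaces with a Borel family of unitaries
$X_s\otimes F_t\to X_{s+t}$, written $x\otimes y\mapsto x\cdot y$, such that
$(x\cdot y)\cdot y'=x\cdot(y\otimes y')$.
\end{definition}

Let $\fA_t\subset\B(F_t)$ be the $*$-algebra of all operators
$I_{F_a}\otimes A$ with $0<a<t$ and $A\in\B(F_{t-a})$. A module gives a
representation $\pi_t$ of $\fA_t$ on $X_t$ by
\[
\pi_t(I_{F_a}\otimes A)=I_{X_a}\otimes A .
\]
For each fixed $a$ this is normal in $A$. Automorphisms of $F$ act on $\fA_t$ by
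conjugation.

\begin{definition}
A module $X$ is \emph{singular} if $\inf_{0<a<t}\pi_t(P^v_{a,t})=0$ for every
$t>0$ and every unit $v$ of $F$. It is \emph{stable} under $g\in\Aut(F)$ if for
some $t>0$ there is an automorphism $\beta$ of the von Neumann algebra
$\pi_t(\fA_t)''$ with $\beta(\pi_t(A))=\pi_t(gAg^*)$ for all $A\in\fA_t$.
\end{definition}

We now attach a product system $F[X]$ to a module $X$. Let $\Delta_t$ be the set
of finite subsets $S=\{s_1<\dots<s_p\}$ of $(0,t)$, whose elements we call
\emph{marked points}. Give the empty set mass one, and use $p$-dimensional
Lebesgue measure on the sets with $p$ elements. Put
$F[X]_t(\emptyset)=F_t$ and
\[
F[X]_t(S)=F_{s_1}\otimes X_{s_2-s_1}\otimes\dots\otimes X_{t-s_p},
\qquad
F[X]_t=\int^\oplus_{\Delta_t}F[X]_t(S)\,dS .
\]
The map $(S,S')\mapsto S\cup(s+S')$ is an isomorphism of measure spaces from
$\Delta_s\times\Delta_t$ to $\Delta_{s+t}$, modulo null sets. The first tensor
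factor of $F[X]_t(S')$ is a fibre of $F$. Multiplying it into the last factor of
$F[X]_s(S)$ gives a unitary
\[
F[X]_s(S)\otimes F[X]_t(S')\to F[X]_{s+t}(S\cup(s+S')).
\]
These unitaries are associative and jointly Borel in all the variables. After
rescaling $\Delta_t$ to $\Delta_1$, their direct integrals form a Borel family.
So $F[X]$ is a product system. It contains $F$ as a proper subsystem, and
$P^F_{a,b}$ is multiplication by the indicator function of
$\{S:S\cap(a,b)=\emptyset\}$.

\begin{lemma}\label{lem:units}
Suppose $X$ is singular. Then every unit of $F[X]$ lies in $F$.
\end{lemma}

\begin{proof}
Let $w$ be a unit and put $v_t=w_t(\emptyset)$. The section $v$ is
multiplicative, so it is either zero or a unit of $F$. Fix $t$. For $0<a<t$ the
identity $w_t=w_a\otimes w_{t-a}$ gives $w_t(S)=w_a(S)\otimes v_{t-a}$ for
almost every $S\subset(0,a)$. If $v=0$, letting $a$ run through the rationals
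shows that $w_t=0$, which is impossible. So $v$ is a unit. For almost every
nonempty $S$, with last point $s$, the vector $w_t(S)$ is then fixed by
$I\otimes\pi_{t-s}(P^v_{a-s,t-s})$ for all rational $a\in(s,t)$. These
projections decrease to zero as $a\downarrow s$. Hence $w_t(S)=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose $\theta\in\Aut(F[X])$ restricts to an automorphism $g$ of $F$. Then $X$
is stable under $g$.
\end{lemma}

\begin{proof}
The unitary $\theta_1$ commutes with the projections $P^F_{a,b}$. Those with
rational endpoints separate the points of $\Delta_1$, so they generate
$L^\infty(\Delta_1)$. Hence $\theta_1$ is decomposable. On the summand with one
marked point it is given by unitaries $\theta(s)$ on $F_s\otimes X_{1-s}$,
$0<s<1$.

For rational $a\in(0,1)$ and $A\in\B(F_{1-a})$, let $\tilde A$ be the operator
$I\otimes(A\oplus0)$ on $F[X]_a\otimes F[X]_{1-a}$. Conjugation by $\theta_1$
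carries $\tilde A$ to the operator obtained in the same way from $gAg^*$. For
almost every $s<a$ this says that
\[
\theta(s)\bigl(I\otimes\pi_{1-s}(I\otimes A)\bigr)\theta(s)^*
=I\otimes\pi_{1-s}(I\otimes gAg^*).
\]
Choose one $s$ for which this holds for all rational $a>s$ and all $A$ in a
countable $\sigma$-weakly dense subset of $\B(F_{1-a})$. By normality it holds
for all $A$. Conjugation by $\theta(s)$ therefore gives the required
automorphism of $\pi_{1-s}(\fA_{1-s})''$.
\end{proof}

Our modules are built from infinite tensor products \cite{vN}.

\begin{definition}
A \emph{block sequence} in $F$ is a sequence of unit vectors
$\xi_n\in F_{t_n}$ whose lengths satisfy $\sum_nt_n<\infty$.
\end{definition}

Finitely many block sequences can be merged into one which contains each of them
as a subsequence. Given a block sequence, let $\tau_n=\sum_{i\geq n}t_i$ and let
\[
Y_{\tau_n}=\cdots\otimes F_{t_{n+2}}\otimes F_{t_{n+1}}\otimes F_{t_n}
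\]
be the infinite tensor product with reference vector
$\Omega_n=\cdots\otimes\xi_{n+1}\otimes\xi_n$. Since
$Y_{\tau_n}=Y_{\tau_{n+1}}\otimes F_{t_n}$, the spaces
$Y_t=Y_{\tau_n}\otimes F_{t-\tau_n}$, for $\tau_n<t$, are canonically
independent of $n$. They form a module $Y$, with measurable structure generated
by the sections $\Omega_n\otimes x_{t-\tau_n}$, where $x$ is a Borel section of
$F$. We write $\pi^0_t$ for its representations. The subspaces
$\Omega_n\otimes F_{t-\tau_n}$ increase and have dense union in $Y_t$, and
$\pi^0_t$ is irreducible.

For $A\in\B(F_{t_n})$ and $\tau_n\leq t$, let $A^{(n)}\in\fA_t$ be the operator
which acts as $A$ on the interval $[\tau_{n+1},\tau_n]$ and as the identity
elsewhere. For $n\geq l$ and $x\in F_{t-\tau_l}$ we have
\begin{equation}\label{eq:tail}
\|\pi^0_t(A^{(n)})(\Omega_l\otimes x)\|=\|A\xi_n\|\,\|x\| .
\end{equation}

The module $Y$ is in general not stable under $\sigma$, so we average it over
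the group.

\begin{definition}
The module \emph{induced} by the block sequence is $X_t=L^2(H;Y_t)$, with
\[
(f\cdot y)(h)=f(h)\cdot(\sigma^h)^*y .
\]
\end{definition}

Its representations are
\begin{equation}\label{eq:induced}
\pi_t(A)=\int_H^\oplus\pi^0_t\bigl((\sigma^h)^*A\sigma^h\bigr)\,dh .
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose $A_n\in\B(F_{t_n})$ is a bounded sequence, $c$ is a bounded Borel
function on $H$, and $\|(A_n-c(h))\sigma^h\xi_n\|\to0$ for every $h\in H$ along
a fixed subsequence. Then, along this subsequence, $\pi_t(A_n^{(n)})$ converges
strongly to multiplication by $c$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:tail} to $(\sigma^h)^*A_n\sigma^h-c(h)$. This gives strong
convergence in each fibre of \eqref{eq:induced}, and dominated convergence
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:singular}
Suppose $\xi_n\perp u_{t_n}$ for infinitely many $n$. Then the induced module is
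singular.
\end{lemma}

\begin{proof}
Let $v$ be a normalized unit and $h\in H$. Then $v'=(\sigma^h)^*v$ is a
normalized unit, so $|(v'_r,u_r)|\to1$ as $r\to0$ by \eqref{eq:cov}. Along the
given subsequence,
\[
|(v_{t_n},\sigma^h\xi_n)|^2=|(v'_{t_n},\xi_n)|^2
\leq1-|(v'_{t_n},u_{t_n})|^2\to0 .
\]
By Lemma~\ref{lem:limit}, $\pi_t(P^v_{\tau_{n+1},\tau_n})\to0$ strongly along
this subsequence. It remains to note that
$P^v_{\tau_{n+1},t}\leq P^v_{\tau_{n+1},\tau_n}$.
\end{proof}

\begin{definition}
A block sequence \emph{observes} $\sigma$ if for every $\psi\in C_0(H)$ there is
a bounded sequence $T_n\in\B(F_{t_n})$ such that
$\|(T_n-\psi(h))\sigma^h\xi_n\|\to0$ for every $h\in H$.
\end{definition}

\begin{lemma}\label{lem:extend}
Suppose $X$ is an induced module. Then $\sigma$ extends to an $\omega$-action on
$F[X]$. The extended action is observed by some block sequence in $F[X]$, and
the extension of $\sigma^h$ is nontrivial for every $h\neq e$.
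\end{lemma}

\begin{proof}
Define unitaries $V^k_t$ on $X_t$ by
\[
(V^k_tf)(kh)=e^{it\omega(k,h)}f(h).
\]
The cocycle identity for $\omega$ gives
$V^k_tV^{k'}_t=e^{it\omega(k,k')}V^{kk'}_t$. Since
$(\sigma^{kh}_t)^*\sigma^k_t=e^{it\omega(k,h)}(\sigma^h_t)^*$, we also have
\[
V^k_{s+t}(f\cdot y)=(V^k_sf)\cdot\sigma^k_ty
\qquad(f\in X_s,\ y\in F_t).
\]
Hence the operators
$\sigma^k_{s_1}\otimes V^k_{s_2-s_1}\otimes\dots\otimes V^k_{t-s_p}$ on the
fibres $F[X]_t(S)$ define automorphisms of $F[X]$ extending $\sigma^k$. The
lengths of the factors add up to $t$, so this is an $\omega$-action. We denote
it again by $\sigma$.

The summand of $F[X]_r$ with one marked point is $L^2(H)\otimes Z_r$, where
$Z_r=\int_{(0,r)}^\oplus F_s\otimes Y_{r-s}\,ds$. Let $O_n$ be a decreasing
basis of neighborhoods of $e$, and choose unit vectors
$\xi_n\in L^2(O_n)\otimes Z_{2^{-n}}$. Then
$\sigma^h\xi_n\in L^2(hO_n)\otimes Z_{2^{-n}}$. Given $\psi\in C_0(H)$, let
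$T_n$ be multiplication by $\psi$ on this summand and zero on the others. Then
\[
\|(T_n-\psi(h))\sigma^h\xi_n\|\leq\sup_{k\in O_n}|\psi(hk)-\psi(h)|\to0 .
\]
Finally, if $h\neq e$ then $hO_n\cap O_n=\emptyset$ for large $n$, and so
$\sigma^h\xi_n\perp\xi_n$.
\end{proof}

\section{Local Unitary Cocycles}\label{sec:gauge}

We first show that in any spatial product system a single block sequence detects
all nontrivial automorphisms. The difficulty is that the lengths of the blocks
must be summable. The next lemma lets us move the information carried by a
vector into an arbitrarily short interval.

\begin{lemma}\label{lem:compress}
Suppose $F$ is a spatial product system, $\eta\in F_1$ is a unit vector and
$0<\epsilon<1$. Then there are $t\leq\epsilon$ and a unit vector $\xi\in F_t$
such that
\[
|(\xi,\theta\xi)|\leq|(\eta,\theta\eta)|+\epsilon
\]
for every $\theta\in\Aut(F)$ which fixes the unit $u$.
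\end{lemma}

\begin{proof}
Let $\delta=\epsilon/2$, let $N$ be a large integer, and put $r=1/N$ and
$q=\lfloor\delta N\rfloor$. Split each factor of $F_1=F_r^{\otimes N}$ as
$\C u_r\oplus u_r^\perp$. This gives an orthogonal decomposition
$\eta=\sum_D\eta_D$, where $D\subset\{1,\dots,N\}$ is the set of factors in which
$u_r^\perp$ occurs. By Lemma~\ref{lem:cont},
\[
\sum_D|D|\,\|\eta_D\|^2=\sum_{j=1}^N\|(I-P^u_{(j-1)r,jr})\eta\|^2=o(N).
\]
Hence $\sum_{|D|>q}\|\eta_D\|^2\to0$. Fix $N$ so large that $q\geq1$ and that the
normalization $\eta'$ of $\sum_{|D|\leq q}\eta_D$ satisfies
$\|\eta-\eta'\|\leq\epsilon/2$.

Let $\eta'_1,\dots,\eta'_M$ be the components of $\eta'$ for the sets $D$ with
$|D|\leq q$. Each of them has at least $N-q$ tensor factors equal to $u_r$.
Delete $N-q$ such factors from $\eta'_j$ to obtain $\zeta_j\in F_{qr}$. If
$\theta$ fixes $u$, it preserves the decomposition above, and
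\[
\sum_j(\zeta_j,\theta\zeta_j)=\sum_j(\eta'_j,\theta\eta'_j)=(\eta',\theta\eta').
\]

The $\zeta_j$ need not be orthogonal, so we attach labels to them. Put
$s=\delta/M$, choose a unit vector $y\in F_s$ orthogonal to $u_s$, and let
\[
y_j=u_s^{\otimes(j-1)}\otimes y\otimes u_s^{\otimes(M-j)}\in F_\delta .
\]
If $\theta$ fixes $u$, then $(y_i,\theta y_j)$ is zero for $i\neq j$ and equals
$(y,\theta y)$ for $i=j$. So the vector
$\xi=\sum_j\zeta_j\otimes y_j\in F_{qr+\delta}$ satisfies
\[
(\xi,\theta\xi)=(y,\theta y)\,(\eta',\theta\eta').
\]
Taking $\theta$ to be the identity shows that $\|\xi\|=1$. Since
$qr+\delta\leq\epsilon$ and
$|(\eta',\theta\eta')-(\eta,\theta\eta)|\leq\epsilon$, the lemma follows.
\end{proof}

\begin{definition}
A block sequence in $F$ is \emph{separating} if the only automorphisms $\theta$
of $F$ with $|(\xi_n,\theta\xi_n)|\to1$ are the trivial ones.
\end{definition}

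\begin{lemma}\label{lem:separating}
Every spatial product system $F$ has a separating block sequence.
\end{lemma}

\begin{proof}
We use two families of blocks, each indexed by the pairs of integers
$1\leq i\leq l$. The blocks with index $(i,l)$ have length at most $2^{-l}$, so
the total length is finite.

The first family is omitted if $\fK=0$. Otherwise let $(z_i)$ be a dense
sequence of nonzero vectors in $\fK$, and let $\xi_{i,l}$ be the normalization
of $u^0_r+u^{z_i/r}_r$, where $r=2^{-l}$. For the second family, let $(\eta_i)$
be dense in the unit sphere of $F_1$, and let $\xi'_{i,l}$ be the vector which
Lemma~\ref{lem:compress} gives for $\eta_i$ and $\epsilon=2^{-l}$.

Suppose $|(\xi,\theta\xi)|\to1$ along the union of these families, and let
$\theta^{\lambda,b,U}$ be the restriction of $\theta$ to the classical part. Fix
$z=z_i$ and let $r\to0$. By \eqref{eq:cov} and \eqref{eq:typeI}, we have
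$(u^0_r,\theta u^0_r)\to1$, while $(u^0_r,u^{z/r}_r)$,
$(u^0_r,\theta u^{z/r}_r)$ and $(u^{z/r}_r,\theta u^0_r)$ all tend to zero.
Moreover
\[
(u^{z/r}_r,\theta u^{z/r}_r)\to
\begin{cases}
0&\text{if }Uz\neq z,\\
e^{2i\im(z,b)}&\text{if }Uz=z.
\end{cases}
\]
So $(\xi_{i,l},\theta\xi_{i,l})$ tends to $\frac12$ in the first case and to
$\frac12(1+e^{2i\im(z,b)})$ in the second. It follows that $Uz=z$ and
$e^{2i\im(z,b)}=1$ for a dense set of $z$, and hence for all $z$. Thus $U=I$ and
$b=0$.

Multiplying $\theta$ by a trivial automorphism, we may now assume that it fixes
$u$. The second family gives $|(\eta_i,\theta\eta_i)|=1$ for all $i$. Hence every
vector of $F_1$ is an eigenvector of $\theta_1$, and $\theta_1$ is a scalar. By
multiplicativity every $\theta_t$ is a scalar, which equals one because
$\theta_tu_t=u_t$.
\end{proof}

\begin{lemma}\label{lem:break}
Suppose $\sigma$ is an $\omega$-action of $H$ on a spatial product system $F$.
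Suppose $X$ is induced by a block sequence which has a separating subsequence
and a subsequence observing $\sigma$. If $X$ is stable under $g\in\Aut(F)$, then
$g_t=e^{i\lambda t}\sigma^h_t$ for some $\lambda\in\R$ and $h\in H$.
\end{lemma}

\begin{proof}
Let $t$ and $\beta$ be as in the definition of stability, and put
$\mathfrak M=\pi_t(\fA_t)''$. Fix a countable subset $\fA^0\subset\fA_t$ which
contains a $\sigma$-weakly dense subset of $I\otimes\B(F_{t-a})$ for each
rational $a\in(0,t)$.

By Lemma~\ref{lem:limit}, the observing subsequence shows that $\mathfrak M$
contains multiplication by every $\psi\in C_0(H)$, and therefore all of
$L^\infty(H)$. So every operator in $\mathfrak M'$ is decomposable. Almost all of
its fibres commute with the corresponding fibres of $\pi_t(\fA^0)$, so they are
scalars by \eqref{eq:induced} and the irreducibility of $\pi^0_t$. Hence
\[
\mathfrak M=L^\infty(H)\mathbin{\overline\otimes}\B(Y_t).
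\]
An automorphism of $L^\infty(H)$ is implemented by a nonsingular point
transformation, and an automorphism of a type I algebra which fixes the center
pointwise is inner (see \cite{Tak}). Thus there are a nonsingular Borel
transformation $\kappa$ of $H$ and a Borel field of unitaries $W(h)$ such that,
for each $B\in\mathfrak M$,
\[
\beta(B)(h)=W(h)B(\kappa(h))W(h)^*\quad\text{for almost every }h.
\]
Apply this to $B=\pi_t(A)$ with $A\in\fA^0$, and choose $h$ outside the countably
many exceptional null sets. With $k=\kappa(h)$ and $W=W(h)$ we obtain
\[
\pi^0_t\bigl((\sigma^h)^*gAg^*\sigma^h\bigr)
=W\pi^0_t\bigl((\sigma^k)^*A\sigma^k\bigr)W^* .
\]
By normality this holds for all $A\in\fA_t$. The automorphism
$\theta=(\sigma^h)^*g\sigma^k$ therefore satisfies
\[
\pi^0_t(\theta A\theta^*)=W\pi^0_t(A)W^*\qquad(A\in\fA_t).
\]

Let $p_n$ be the projection onto $\C\xi_n$. By \eqref{eq:tail},
$\pi^0_t(p_n^{(n)})\to I$ strongly. Hence
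$\pi^0_t((\theta p_n\theta^*)^{(n)})\to I$ strongly. By \eqref{eq:tail} again,
$|(\xi_n,\theta\xi_n)|=\|\theta p_n\theta^*\xi_n\|\to1$. The separating
subsequence shows that $\theta$ is trivial. So $g$ is the product of
$\sigma^{hk^{-1}}$ and a trivial automorphism.
\end{proof}

We can now carry out the iteration. One further kind of block is needed, to
ensure that every automorphism of the final system preserves the stages of the
construction.

\begin{theorem}\label{thm:general}
Suppose $\sigma$ is an $\omega$-action of $H$ on a spatial product system $F$.
Then there is a product system $E$, containing $F$ as a proper subsystem, with
the following properties.
\begin{enumerate}
\item Every unit of $E$ lies in $F$.
\item The action $\sigma$ extends to an $\omega$-action on $E$, and
$(\lambda,h)\mapsto(e^{i\lambda t}\sigma^h_t)_{t>0}$ is an isomorphism of
topological groups from $\R\times_\omega H$ onto $\Aut(E)$.
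\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the classical part of $F$. On the fibre at time one of any product
system containing $G$, define
\[
N_d=2^{-d}\sum_{i=1}^{2^d}\bigl(I-P^G_{(i-1)2^{-d},\,i2^{-d}}\bigr),
\]
and let $R(d,j)$ be the spectral projection of $N_d$ for $[2^{-j},1]$. These
operators are compatible with restriction to subsystems containing $G$.

\smallskip
\emph{Step 1: the construction.} We define systems
$F=F^0\subset F^1\subset\cdots$, all with classical part $G$, by
$F^{n+1}=F^n[X^n]$. Each $X^n$ is an induced module over $F^n$, and $\sigma$ is
extended at each stage by Lemma~\ref{lem:extend}.

Suppose $l\geq1$ and $F^l$ has been constructed. By Lemma~\ref{lem:cont},
$N_d\to0$ strongly on $F^l_1$. Since $R(d,j)\leq2^jN_d$ and $F^l_1$ is separable,
we can choose integers $d(l,j)\geq j$ such that
\begin{equation}\label{eq:small}
R^l_j:=R(d(l,j),j)\to0\quad\text{strongly on }F^l_1\text{ as }j\to\infty .
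\end{equation}
For each $j$, write $d=d(l,j)$, $r=2^{-d}$ and $p=2^{d-j+1}$. As $l\geq1$, there
is a unit vector $y\in F^l_r\ominus G_r$. We call $y^{\otimes p}$ the $j$th
\emph{marker} of level $l$. Its length is $pr=2^{1-j}$, so the markers of level
$l$ form a block sequence.

Let $X^0$ be induced by any block sequence whose members are orthogonal to $u$.
For $n\geq1$, let $X^n$ be induced by a block sequence in $F^n$ obtained by
merging
\begin{enumerate}
\item[(a)] a separating sequence for $F^n$ (Lemma~\ref{lem:separating});
\item[(b)] a sequence observing $\sigma$ on $F^n$ (Lemma~\ref{lem:extend});
\item[(c)] the markers of levels $1,\dots,n$.
\end{enumerate}
Markers are orthogonal to $u$, so every $X^n$ is singular by
Lemma~\ref{lem:singular}. By Lemma~\ref{lem:units}, $F^{n+1}$ has the same units
as $F^n$, and the induction continues.

Let $E_t$ be the completion of $\bigcup_nF^n_t$. It is the orthogonal sum of the
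measurable fields $F^0_t$ and $F^{n+1}_t\ominus F^n_t$. The multiplications and
the automorphisms $\sigma^h$ extend by continuity. So $E$ is a product system
with an $\omega$-action. Let $Q^n_t$ be the projection of $E_t$ onto $F^n_t$. If
$w$ is a unit of $E$, then $Q^nw$ is either zero or a unit of $F^n$, and so it
lies in $F$. Letting $n\to\infty$ proves (1). In particular $G$ is the classical
part of $E$.

\smallskip
\emph{Step 2: every automorphism of $E$ preserves $F^l$ for $l\geq1$.} We claim
that
\begin{equation}\label{eq:intrinsic}
R^l_j\to I-Q^l_1\quad\text{strongly on }E_1\text{ as }j\to\infty .
\end{equation}
In view of \eqref{eq:small}, it suffices to show that $R^l_j\to I$ strongly on
$F^{n+1}_1\ominus F^n_1$ for each $n\geq l$. This space is the direct integral of
the fibres $F^n[X^n]_1(S)$ over the nonempty sets $S$. By dominated convergence
we may work in one fibre, and we may assume that $S$ contains no dyadic rational.
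Let $s$ be the last point of $S$.

In this fibre, $P^G_J$ is zero if the interior of $J$ meets $S$. Otherwise, when
$J$ is disjoint from $S$, it is the projection onto $G$ in the tensor factor
belonging to $J$. For $J=[a,b]\subset(s,1]$ it equals
$I\otimes\pi_{1-s}(P^G_{a-s,b-s})$.

For large $j$, the $j$th marker $y^{\otimes p}$ of level $l$ occupies an interval
inside the last factor $X^n_{1-s}$. This interval consists of $p$ consecutive
intervals $J_1,\dots,J_p\subset(s,1]$ of length $r=2^{-d}$, where $d=d(l,j)$. Put
\[
D_j=\prod_{i=1}^p(I-P^G_{J_i}).
\]
Every $\sigma^h$ preserves $G$, so $\sigma^hy\perp G_r$. By
Lemma~\ref{lem:limit}, $D_j\to I$ strongly.

Each $J_i$ either is a dyadic interval of length $r$ or is covered by two
adjacent such intervals $L,L'$. In the second case
$P^G_LP^G_{L'}\leq P^G_{J_i}$, and so
$I-P^G_{J_i}\leq(I-P^G_L)+(I-P^G_{L'})$. Each dyadic interval is used for at most
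two values of $i$. Summing over $i$ gives
\[
pD_j\leq\sum_{i=1}^p(I-P^G_{J_i})\leq2^{d+1}N_d ,
\]
that is, $N_d\geq2^{-j}D_j$. Since $N_d$ and $D_j$ commute, $D_j\leq R^l_j$. This
proves \eqref{eq:intrinsic}.

Now let $\theta\in\Aut(E)$. It preserves $G$, so $\theta_1$ commutes with every
$R^l_j$ and hence with $Q^l_1$. For $0<s<1$ we obtain
\[
\theta_sF^l_s\otimes\theta_{1-s}F^l_{1-s}=F^l_s\otimes F^l_{1-s},
\]
which forces $\theta_sF^l_s=F^l_s$. By multiplicativity the same is true for all
$s>0$.

\smallskip
\emph{Step 3: the gauge group.} Let $\theta\in\Aut(E)$ and $n\geq1$. By Step 2,
$\theta$ restricts to an automorphism of $F^n[X^n]$ which preserves $F^n$. By
Lemma~\ref{lem:stable}, $X^n$ is stable under the restriction of $\theta$ to
$F^n$. By Lemma~\ref{lem:break}, there is a pair $(\lambda_n,h_n)$ with
$\theta_t=e^{i\lambda_nt}\sigma^{h_n}_t$ on $F^n_t$ for all $t$.

The last assertion of Lemma~\ref{lem:extend} shows that $\R\times_\omega H$ acts
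faithfully on $F^1$. So $(\lambda_n,h_n)$ does not depend on $n$, and
$\theta_t=e^{i\lambda_1t}\sigma^{h_1}_t$ on all of $E_t$. The homomorphism in (2)
is therefore bijective. It is a continuous homomorphism of Polish groups, so it
is a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $\fK$ is a separable Hilbert space, $H$ is a second countable locally
compact group, and $\varphi:H\to\Mot(\fK)$ is a continuous homomorphism. Write
$\varphi(h)z=U_hz+b_h$ and put
\begin{equation}\label{eq:omega}
\omega(k,h)=-\im(b_k,U_kb_h).
\end{equation}
Then there is an E$_0$-semigroup of type II and index $\dim\fK$ whose gauge group
is isomorphic to $\R\times_\omega H$ as a topological group. Under this
isomorphism $(\lambda,e)$ is the scalar cocycle $e^{i\lambda t}I$, and
$(\lambda,h)$ induces the motion $\varphi(h)$.
\end{theorem}

\begin{proof}
If $\fK\neq0$, take $F=\Gamma(\fK)$ and $\sigma^h=\theta^{0,b_h,U_h}$. This is an
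$\omega$-action by \eqref{eq:law}. If $\fK=0$, then $\omega=0$. In that case let
$F$ be any product system of type II$_0$ (see \cite{T03} for their existence),
and let every $\sigma^h$ be the identity.

Let $E$ be given by Theorem~\ref{thm:general}. Its classical part is that of $F$
and is a proper subsystem, so $E$ has type II and index $\dim\fK$. By
Theorem~\ref{thm:arveson}, $E$ is the product system of an E$_0$-semigroup, and
this semigroup has the stated properties.
\end{proof}

\section{An Obstruction in Infinite Index}\label{sec:infinite}

In this section $E$ is an arbitrary spatial product system with classical part
$G=\Gamma(\fK)$. For a contraction $c$ on $\fK$, let $\Gamma_t(c)$ be the second
quantization of $I\otimes c$, acting on $G_t$. For unitary $c$ this is
$\theta_t^{0,0,c}$. Put
\[
B_t(c)=\Gamma_t(c)\oplus I\quad\text{on }E_t=G_t\oplus G_t^\perp .
\]
For a partition $\cP$ of $[0,t]$ into intervals of lengths $r_1,\dots,r_n$, put
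\[
B_\cP(c)=B_{r_1}(c)\otimes\dots\otimes B_{r_n}(c).
\]
The map $c\mapsto B_\cP(c)$ is continuous on contractions for the weak operator
topologies, as one checks on exponential vectors and elementary tensors. It
preserves the order of positive contractions.

\begin{lemma}\label{lem:positive}
Suppose $0\leq c\leq I$. Then $B_\cP(c)$ decreases, as the partition $\cP$ of
$[0,t]$ is refined, to a positive contraction $C_t(c)$. The family $C_t(c)$ is
Borel in $t$ and satisfies $C_{s+t}(c)=C_s(c)\otimes C_t(c)$. It restricts to
$\Gamma_t(c)$ on $G_t$. The kernel of $C_t(\delta I)$ is the same for all
$\delta\in(0,1)$.
\end{lemma}

\begin{proof}
The subspace $G_{s+t}$ reduces both $B_s(c)\otimes B_t(c)$ and $B_{s+t}(c)$. The
two operators agree there, and the second is the identity on the complement. So
$B_s(c)\otimes B_t(c)\leq B_{s+t}(c)$. Thus the net decreases and converges
strongly. Its restriction to $G_t$ is constant. The limit is multiplicative
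because the partitions of $[0,s+t]$ containing the point $s$ are cofinal.

Let $\cP_d$ be the partition of $[0,t]$ into $2^d$ equal parts, and let $\cP$ be
any partition. The operators $B_{\cP_d}(c)$ and $B_{\cP_d\vee\cP}(c)$ agree on
the range of $\prod_JP^G_J$, where $J$ runs over the intervals of $\cP_d$ which
are subdivided by $\cP$. The number of these intervals is bounded, so this
product tends strongly to $I$ by Lemma~\ref{lem:cont}. Hence
$\lim_dB_{\cP_d}(c)\leq B_\cP(c)$. It follows that
$C_t(c)=\lim_dB_{\cP_d}(c)$, which is Borel in $t$.

Finally, $B_\cP(\delta^sI)=B_\cP(\delta I)^s$ for $s>0$. Passing to the strong
limit gives $C_t(\delta^sI)=C_t(\delta I)^s$, which proves the last assertion.
\end{proof}

Suppose now that $\fK$ has an infinite orthonormal basis $e_1,e_2,\dots$. Let
$O(\fK)$ be the group of unitaries whose matrices in this basis are real. We
regard it as a closed subgroup of $\Mot(\fK)$, fixing the origin.

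\begin{theorem}\label{thm:obstruction}
Suppose $E$ has infinite index and every element of $O(\fK)$ is induced by an
automorphism of $E$. Then every unitary operator on $\fK$ is induced by an
automorphism of $E$.
\end{theorem}

\begin{proof}
We first show that $C_1(\delta I)$ is injective for $0<\delta<1$. Let
$\mathcal G$ be the closed subgroup of $\Aut(E)$ consisting of the automorphisms
which restrict to $\theta^{0,0,U}$ for some $U\in O(\fK)$. The homomorphism
$\mathcal G\to O(\fK)$ is continuous and, by hypothesis, surjective. It is
therefore open.

Fix a unit vector $\eta\in E_1$. By openness there are $n$ and $\epsilon>0$ such
that every $U\in O(\fK)$ with
\begin{equation}\label{eq:nbhd}
\|Ue_j-e_j\|<\epsilon\qquad(j\leq n)
\end{equation}
lifts to some $\theta\in\mathcal G$ with $\|\theta_1^*\eta-\eta\|<\frac14$. Let
$\cP$ be a partition of $[0,1]$ and put $f(c)=(\eta,B_\cP(c)\eta)$. Since
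$\theta_1B_\cP(c)\theta_1^*=B_\cP(UcU^*)$, we have
\begin{equation}\label{eq:half}
f(UcU^*)\geq f(c)-\tfrac12
\end{equation}
whenever $0\leq c\leq I$ and $U$ satisfies \eqref{eq:nbhd}.

Fix an angle $a$ with $0<a<\min(\epsilon,1)$ and put $\delta=\cos^2a$. This
number does not depend on $\cP$. Let $p_k$ be the projection onto the span of
$e_1,\dots,e_k$. For $l\geq k>n$ choose $U_l\in O(\fK)$ with
\[
U_le_j=
\begin{cases}
(\cos a)\,e_j+(\sin a)\,e_{l+j}&\text{for }j\leq n,\\
e_{l+j}&\text{for }n<j\leq k .
\end{cases}
\]
Each $U_l$ satisfies \eqref{eq:nbhd}, and $U_lp_kU_l^*\to\delta p_n$ weakly as
$l\to\infty$. By \eqref{eq:half},
\[
f(\delta I)\geq f(\delta p_n)\geq f(p_k)-\tfrac12 .
\]
As $k\to\infty$ we have $f(p_k)\to f(I)=1$, so $f(\delta I)\geq\frac12$. Since
$\cP$ was arbitrary, $(\eta,C_1(\delta I)\eta)\geq\frac12$. Thus $\eta$ is not in
the common kernel described in Lemma~\ref{lem:positive}. Since $\eta$ was
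arbitrary, that kernel is zero.

Now let $W$ be any unitary on $\fK$. Write $W=e^{-iA}$ with $0\leq A\leq2\pi I$,
and put $c=e^{-A}$. Then $C_1(c)\geq C_1(e^{-2\pi}I)$, so $C_1(c)$ is injective.
By multiplicativity every $C_t(c)$ is injective. The imaginary powers
$\theta_t=C_t(c)^i$ are therefore unitary. They form a Borel multiplicative
family, that is, an automorphism of $E$. On $G_t$ we have
$\theta_t=\Gamma_t(c)^i=\Gamma_t(W)$, so $\theta$ induces $W$.
\end{proof}

\section{Conclusion}

We return to the questions of the introduction. The first consequence is
Theorem~\ref{thm:main} for the trivial group.

\begin{corollary}\label{cor:rigid}
For each $k\in\{0,1,2,\dots,\infty\}$ there is an E$_0$-semigroup of type II$_k$
whose only local unitary cocycles are $C(t)=e^{i\lambda t}I$, $\lambda\in\R$. In
particular, its gauge group acts rigidly on the units.
\end{corollary}

For such a semigroup, two normalized units are related by a local unitary cocycle
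only when they differ by a scalar factor. At the level of closed groups of
motions we have the following dichotomy.

\begin{corollary}\label{cor:closed}
Suppose $\fK$ is a separable Hilbert space. The following are equivalent.
\begin{enumerate}
\item Every closed subgroup of $\Mot(\fK)$ is the group of motions induced by the
gauge group of some spatial E$_0$-semigroup of index $\dim\fK$.
\item $\fK$ is finite-dimensional.
\end{enumerate}
When they hold, the semigroup can be chosen of type II and such that only the
scalar cocycles induce the identity motion.
\end{corollary}

\begin{proof}
If $\fK$ is finite-dimensional, a closed subgroup of $\Mot(\fK)$ is second
countable and locally compact, and we apply Theorem~\ref{thm:main} to its
inclusion. If $\fK$ is infinite-dimensional, Theorem~\ref{thm:obstruction} shows
that $O(\fK)$ is never the induced group.
\end{proof}

Theorem~\ref{thm:main} also realizes many groups of motions which are not closed.
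For instance, every countable subgroup of $\Mot(\fK)$ occurs, in any index.
Finally, the theorem accounts for all locally compact gauge groups in the spatial
case.

\begin{corollary}\label{cor:list}
Up to isomorphism, the locally compact gauge groups of spatial E$_0$-semigroups
of index $\dim\fK$ are exactly the groups $\R\times_\omega H$, where $H$ is a
second countable locally compact group and $\omega$ is given by \eqref{eq:omega}
for a continuous homomorphism $H\to\Mot(\fK)$.
\end{corollary}

\begin{proof}
These groups occur by Theorem~\ref{thm:main}. For the converse, a semigroup of
automorphisms has index zero and gauge group $\R$, so we may assume that the
gauge group is $\Aut(E)$ for a spatial product system $E$. If it is locally
compact, its quotient $H$ by the trivial automorphisms is second countable and
locally compact. The induced motions define a continuous homomorphism
$H\to\Mot(\fK)$. If $\theta$ restricts to $\theta^{\lambda,b,U}$ on the classical
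part, send it to $(\lambda,[\theta])$. By \eqref{eq:law} this is a continuous
bijective homomorphism onto $\R\times_\omega H$, hence an isomorphism.
\end{proof}

In particular $\R\times H$ occurs in every index, for every second countable
locally compact group $H$. Taking $H$ to be the $p$-adic integers gives a locally
compact gauge group which is not a Lie group (compare \cite{HM}).

Some questions remain. We do not know exactly which non-closed groups of motions
occur in finite index, nor which closed groups beyond the locally compact ones
occur in infinite index. Our examples are constructed differently from those of
\cite{MP}, and we have not decided whether the action is rigid for the particular
semigroups of that paper.

\end{document}
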